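\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\SM}{{\mathcal{SM}}}
\newcommand{\cont}{{\mathfrak c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Strongly meager sets can be mapped onto $2^\omega$]
{Strongly meager sets can be mapped onto $2^\omega$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bartoszy\'nski, Nowik and Weiss:
if $\cov(\N)=2^{\aleph_0}$, then a continuous self-map of $2^\omega$
sends some strongly meager set onto $2^\omega$. The map is given by
explicit quadratic polynomials.
\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ be the usual product measure on $2^\omega$, let $\N$ be its
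null ideal, and let $+$ be coordinatewise addition modulo $2$. We call
$X\subseteq 2^\omega$ strongly meager, and write $X\in\SM$, when
$X+G\neq 2^\omega$ for all $G\in\N$. Equivalently, every null set has a
translate disjoint from $X$. The least number of null sets that cover
$2^\omega$ is $\cov(\N)$, and $\cont=2^{\aleph_0}$.

Strongly meager sets are the duals of strong measure zero sets. A
continuous $F:2^\omega\to2^\omega$ preserves strong measure zero, so it
cannot map such a set onto $2^\omega$. Bartoszy\'nski, Nowik and Weiss
showed that the dual statement can fail.

\begin{theorem}[\cite{BNW}]\label{main}
If $\cov(\N)=\cont$, in particular if $\CH$ holds, then
$F[X]=2^\omega$ for some $X\in\SM$ and some continuous
$F:2^\omega\to2^\omega$.
\end{theorem}

The proof in \cite{BNW}, the only one we know of, has two parts. The
first is a short transfinite induction. The second, where the
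difficulty lies, shows that almost every translate of a null set is
null in \emph{all} fibers of $F$ at once (Lemma~\ref{key} below). There
$F$ is built from random partitions of finite cubes, following
\cite{BS}. The estimates for these partitions are extended from sets to
weighted sets, the null set is covered by two small sets
\cite[Theorem 2.5.7]{BJ}, and the errors are controlled by an induction
over rapidly growing blocks.

We keep from \cite{BNW} the idea of reading one bit of $F(x)$ from each
block of $x$, the measures on the fibers, the statement of
Lemma~\ref{key}, and the transfinite induction. Our contribution is the
choice of $F$ and the proof of that lemma. The whole second part becomes
one second moment computation, which needs only Fubini's theorem and the
Cauchy--Schwarz inequality.

The ingredients of this computation are classical. The inner product
modulo $2$ is the standard bent function \cite{R}, and the orthogonality
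in Lemma~\ref{finite} is the fact behind Lindsey's lemma (see
\cite{CG}). The density $D$ in Section~\ref{last} is a Riesz-type
product. Dominating a supremum by a series whose terms have summable
$L^2$ norms is a familiar way to treat maximal functions. Indeed,
Lemma~\ref{key} is analogous to results on spheres and planes due to
Stein \cite{S} and Falconer \cite{Fa}; see \cite{D} for $p$-adic planes.
No result of these papers is assumed below.

\section{Combinatorics}
Split $\omega$ into the blocks $I_n=[n^2,(n+1)^2)$, and let $I_n^-$ be
$I_n$ without its last point. Since $|I_n|=2n+1$, we may write an
element of $2^{I_n}$ as $(u,v,w)$, where $u$ and $v$ are strings of $n$
bits and $w$ is the last bit. Put
$$q_n(u,v,w)=u\cdot v+w=\sum_{j<n}u(j)v(j)+w \pmod 2,$$
and let $a_n^i=\{s\in2^{I_n}: q_n(s)=i\}$ for $i=0,1$.

\begin{lemma}\label{finite}
Let $n\in\omega$.
\begin{enumerate}
\item For $i=0,1$, restriction to $I_n^-$ is a bijection from $a^i_n$
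  onto $2^{I_n^-}$. In particular, $a^i_n$ is exactly half of $2^{I_n}$.
\item If $s,t\in 2^{I_n}$ and $s\rest I_n^-\neq t\rest I_n^-$, then
$$\sum_{p\in2^{I_n}}(-1)^{q_n(s+p)+q_n(t+p)}=0.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $u$ and $v$, exactly one $w$ satisfies $u\cdot v+w=i$.

(2) Write $s=(u,v,w)$, $t=(u',v',w')$ and $p=(b,c,d)$. Modulo $2$,
$$q_n(s+p)+q_n(t+p)=q_n(s)+q_n(t)+b\cdot(v+v')+(u+u')\cdot c.$$
As $(u,v)\neq(u',v')$, this is a nonconstant affine function of $p$, so
it takes the values $0$ and $1$ equally often.
\end{proof}

\section{Main result}
Define the continuous function $F:2^\omega\to2^\omega$ by
$$F(x)(n)=q_n(x\rest I_n).$$
Its fibers are the sets $F^{-1}(y)=\prod_n a_n^{y(n)}$. Let $\mu_y$ be
the product of the uniform probability measures on the sets
$a_n^{y(n)}$, viewed as a Borel measure on $2^\omega$. By
Lemma~\ref{finite}(1), deleting the last bit of every block is a
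homeomorphism of $F^{-1}(y)$ onto $2^\omega$ which carries $\mu_y$ to
$\mu$. Hence
\begin{equation}\label{cover}
\text{fewer than $\cov(\N)$ many $\mu_y$-null sets cannot cover
$F^{-1}(y)$.}
\end{equation}

The following lemma is proved, in $\ZFC$, in the next section.

\begin{lemma}\label{key}
If $G\subseteq2^\omega$ is a Borel null set, then
$$Z(G)=\{z\in2^\omega:\ \mu_y(G+z)>0\text{ for some }y\in2^\omega\}$$
is null.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
List the Borel null sets as $\{G_\alpha:\alpha<\cont\}$, and let
$2^\omega=\{y_\alpha:\alpha<\cont\}$. At stage $\alpha<\cont$ choose
first $z_\alpha$ and then $x_\alpha$ so that
$$z_\alpha\notin Z(G_\alpha)\cup\bigcup_{\beta<\alpha}(G_\alpha+x_\beta),
\qquad
x_\alpha\in F^{-1}(y_\alpha)\setminus
\bigcup_{\beta\leq\alpha}(G_\beta+z_\beta).$$
The first choice is possible by Lemma~\ref{key} and $\cov(\N)=\cont$.
The second is possible by \eqref{cover}, because
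$z_\beta\notin Z(G_\beta)$ gives $\mu_{y_\alpha}(G_\beta+z_\beta)=0$
for all $\beta\leq\alpha$.

The set $X=\{x_\alpha:\alpha<\cont\}$ meets every fiber, so
$F[X]=2^\omega$. Moreover, $x_\beta\notin G_\alpha+z_\alpha$ for all
$\alpha$ and $\beta$: for $\beta<\alpha$ by the choice of $z_\alpha$,
and for $\beta\geq\alpha$ by the choice of $x_\beta$. Every null set is
contained in some $G_\alpha$, so $X\in\SM$.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{last}
We bound $\mu_y(U+z)$, for open $U$, by a function of $z$ that does not
depend on $y$ and is small on average. All integrals are with respect to
$\mu$, and $S$ ranges over the finite subsets of $\omega$. Given an open
set $U\subseteq 2^\omega$, put
$$r_S(x)=\prod_{n\in S}(-1)^{F(x)(n)},\qquad
g_S(z)=\int_U r_S(x+z)\,dx,\qquad
M_U(z)=\sum_S|g_S(z)|.$$
Each $g_S$ depends on finitely many coordinates of $z$, so
$M_U:2^\omega\to[0,\infty]$ is Borel.

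\begin{lemma}\label{estimate}
For every open $U\subseteq2^\omega$,
\begin{enumerate}
\item $\mu_y(U+z)\leq M_U(z)$ for all $y,z\in2^\omega$,
\item $\int M_U(z)\,dz\leq e^2\sqrt{\mu(U)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $U+z$ is an increasing union of clopen sets, so it is enough
to bound $\mu_y(C)$ for a clopen $C\subseteq U+z$. Take $N$ such that
$C$ depends only on the blocks $I_n$ with $n<N$, and let
$$D(x)=\prod_{n<N}\bigl(1+(-1)^{y(n)+F(x)(n)}\bigr)
=\sum_{S\subseteq N}\pm\, r_S(x),$$
where the signs depend only on $y$ and $S$. Then $D(x)=2^N$ if
$x\rest I_n\in a_n^{y(n)}$ for all $n<N$, and $D(x)=0$ otherwise. Since
$a_n^{y(n)}$ is half of $2^{I_n}$, we have $\mu_y(C)=\int_C D(x)\,dx$.
As $D\geq0$, it follows that
$$\mu_y(C)\leq\int_{U+z}D(x)\,dx=\int_U D(x+z)\,dx
=\sum_{S\subseteq N}\pm\, g_S(z)\leq M_U(z).$$

(2) By Fubini's theorem,
$$\int g_S(z)^2\,dz=\int_U\int_U
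\left(\int r_S(x+z)\,r_S(x'+z)\,dz\right)dx'\,dx.$$
The innermost integral is at most $1$, and it factors over the blocks
$I_n$, $n\in S$. By Lemma~\ref{finite}(2) it vanishes unless $x'$ agrees
with $x$ on $\bigcup_{n\in S}I_n^-$. For fixed $x$, the set of such $x'$
has measure $\prod_{n\in S}4^{-n}$. Thus, by the Cauchy--Schwarz
inequality,
$$\int|g_S(z)|\,dz\leq\left(\int g_S(z)^2\,dz\right)^{1/2}
\leq\sqrt{\mu(U)}\,\prod_{n\in S}2^{-n}.$$
It remains to sum over $S$, using
$$\sum_S\prod_{n\in S}2^{-n}=\prod_{n\in\omega}(1+2^{-n})\leq e^2.
\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Choose open sets $U_k\supseteq G$ with $\mu(U_k)\to0$, and let
$M=\inf_k M_{U_k}$. By Lemma~\ref{estimate}(2), $\int M(z)\,dz=0$, so
$M=0$ almost everywhere. By Lemma~\ref{estimate}(1),
$\mu_y(G+z)\leq M(z)$ for all $y$ and $z$. Therefore $Z(G)$ is contained
in the null set $\{z:M(z)>0\}$.
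\end{proof}

Since $\mu_y(F^{-1}(y))=1$, Lemma~\ref{key} also yields the $\ZFC$
theorem proved separately in \cite[Section 3]{BNW}: if $G$ is null, then
for almost all $z$ the set $G+z$ contains no fiber of $F$.

\end{document}
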